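\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\SN}{\Sigma^{\mathbb N}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title[The exact mixing rate for critical intermittency]{The exact rate of decay of correlations for critically intermittent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random interval maps in which some maps share a superattracting fixed point and the others send this point to a repelling orbit. Let the former have orders $\ell_b$ and probabilities $p_b$, and let $\beta$ solve $\sum_b p_b\ell_b^\beta=1$. Throughout the finite measure regime $\beta>1$ we prove that correlations of H\"older observables decay at the rate $n^{1-\beta}$, and we determine the leading term. This closes the gap between the bounds of Kalle and Zeegers. It also proves the polynomial decay conjectured by Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers for a class that contains the random composition of $2x(1-x)$ and $4x(1-x)$. For this pair the leading coefficient does not converge, but oscillates periodically in $\log n$.
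\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Orbits of an intermittent system pass through chaotic phases that are separated by long, almost stationary ones. The classical source of this behaviour is a neutral fixed point, as in the maps of Pomeau and Manneville \cite{PM} and of Liverani, Saussol and Vaienti \cite{LSV}. For such maps polynomial upper bounds on correlations were obtained in \cite{LSV,Y99}, and exact asymptotics came from the operator renewal theory of Sarig \cite{Sar} and Gou\"ezel \cite{G04}. Random compositions of these maps were treated in \cite{BBD,BB}.

\medskip
In random systems intermittency can also occur without any neutral point. If the logistic maps $2x(1-x)$ and $4x(1-x)$ are composed at random, then a run of the first map brings an orbit extremely close to $\frac12$. The second map then sends it, by way of $1$, extremely close to the repelling fixed point $0$, and it needs a long time to leave. This \emph{critical intermittency} was introduced in \cite{AGH,HPR}. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{HKRVZ} determined, for a large class of such systems, when the absolutely continuous stationary measure is finite, and they conjectured that correlations then decay polynomially. Kalle and Zeegers \cite{KZ} proved polynomial bounds for a different, explicit family, in which the right branch of every map is replaced by $2x-1$. The exponents in their upper and lower bounds differ in general, and the lower bound needs further conditions on the parameters. To our knowledge these are the best bounds available, and the conjecture has remained open for the systems of \cite{HKRVZ}. Here we find the asymptotics of the correlations for a class that contains both families.

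\medskip
The class is defined as follows. Fix $c\in(0,1)$ and put $I_-=(0,c)$ and $I_+=(c,1)$. Fix a non-empty set $S\subseteq\{-,+\}$ and put $I_S=\bigcup_{s\in S}I_s$. Let $\Sigma$ be the disjoint union of two finite non-empty sets $\Sigma_G$ and $\Sigma_B$, which index the \emph{good} and the \emph{bad} maps. We assume that the maps $T_j:[0,1]\to[0,1]$, $j\in\Sigma$, satisfy the following conditions.
\begin{itemize}
\item[(A1)] Each branch $T_j|_{I_s}$ is a $C^3$ diffeomorphism onto its image and has non-positive Schwarzian derivative. If $j\in\Sigma_B$ and $s\in S$, then the image is $I_{s'}$ for some $s'\in S$, and $T_j(x)\to c$ as $x\to c$ in $I_s$. We call these branches \emph{bad}. All other branches are \emph{full}, that is, they have image $(0,1)$.
\item[(A2)] Each branch has an order $\ell_{j,s}\ge1$ such that $|DT_j(x)|/|x-c|^{\ell_{j,s}-1}$ is bounded away from $0$ and $\infty$ on $I_s$. For $s\in S$ the order does not depend on $s$. It is denoted by $r_g$ for $g\in\Sigma_G$ and by $\ell_b$ for $b\in\Sigma_B$, and $\ell_b>1$.
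\item[(A3)] $T_j(\{0,1\})\subseteq\{0,1\}$, and $T_j$ is differentiable at $0$ and $1$ with $|DT_j(0)|,|DT_j(1)|>1$.
\end{itemize}
All systems satisfying (G1)--(G4) and (B1)--(B4) of \cite{HKRVZ} are of this form, with $S=\{-,+\}$. The basic examples have $c=\frac12$ and
\begin{equation}\label{q:model}
T_g(x)=1-|1-2x|^{r_g},\qquad T_b(x)=\tfrac12\big(1-|1-2x|^{\ell_b}\big)\qquad\text{for }x\in I_S.
\end{equation}
For $S=\{-,+\}$ we call this the \emph{unimodal model}; the logistic pair has $r_g=\ell_b=2$. For $S=\{-\}$ and $T_j(x)=2x-1$ on $I_+$ we obtain the systems of \cite{KZ}, which we call the \emph{one-sided model}.

\medskip
Let $(p_j)_{j\in\Sigma}$ be a strictly positive probability vector, $\PP$ the corresponding Bernoulli measure on $\SN$, $\sigma$ the shift and $\lambda$ Lebesgue measure. The random map is
\[F:\SN\times[0,1]\to\SN\times[0,1],\qquad F(\omega,x)=(\sigma\omega,T_{\omega_1}(x)).\]
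A measure $\mu\ll\lambda$ is an \emph{absolutely continuous stationary (acs)} measure if $\mu=\sum_jp_j(T_j)_*\mu$, or equivalently if $\nu=\PP\times\mu$ is $F$-invariant. For the systems of \cite{HKRVZ} and \cite{KZ} an acs probability measure exists precisely when $\theta:=\sum_{b\in\Sigma_B}p_b\ell_b<1$. We define $\beta$ as the unique positive solution of
\begin{equation}\label{q:beta}
\sum_{b\in\Sigma_B}p_b\,\ell_b^{\,\beta}=1,
\end{equation}
so that $\theta<1$ is equivalent to $\beta>1$.

As in \cite{KZ} we use the metric $d((\omega,x),(\omega',x'))=2^{-\min\{i:\,\omega_i\ne\omega_i'\}}+|x-x'|$. For $\alpha\in(0,1)$ let $\mathcal H_\alpha$ be the space of $\alpha$-H\"older functions, with $\|h\|_\alpha$ the sum of the supremum norm and the H\"older constant. Put $\mathcal H=\bigcup_\alpha\mathcal H_\alpha$ and
\[\Cor_n(f,h)=\int f\circ F^n\cdot h\,d\nu-\int f\,d\nu\int h\,d\nu.\]

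\begin{theorem}\label{t:upper}
Assume that $\theta<1$. Then $F$ has a unique acs probability measure $\mu$, its density is bounded away from zero, and $F$ is mixing for $\nu=\PP\times\mu$. For each $\alpha\in(0,1)$ there is a $C>0$ such that for all $f\in L^\infty(\nu)$, $h\in\mathcal H_\alpha$ and $n\ge1$,
\[|\Cor_n(f,h)|\le C\,\|f\|_\infty\|h\|_\alpha\,n^{1-\beta}.\]
\end{theorem}

Existence and uniqueness are known for the systems of \cite{HKRVZ,KZ}, and mixing for those of \cite{KZ}. The rate is new in both settings.

\medskip
The leading term of the correlations is determined at the endpoints of the interval. By (A3) the random map defines a Markov chain on $\{0,1\}$, with transition matrix $Q(a,a')=\sum_{j:\,T_j(a)=a'}p_j$. For $a\in\{0,1\}$ let $\chi_a>0$ be the $\PP$-almost sure limit of $\frac1n\log|D(T_{\omega_n}\circ\dots\circ T_{\omega_1})(a)|$, and for an observable $f$ put
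\[\bar f(a)=\int f(\omega,a)\,d\PP(\omega)-\int f\,d\nu.\]
We speak of the \emph{lattice case} if the numbers $\log\ell_b$ generate a discrete group $\Delta\mathbb Z$, $\Delta>0$.

\begin{theorem}\label{t:asymp}
Assume that $\theta<1$. There are continuous functions $\Psi_0,\Psi_1:\mathbb R\to[0,\infty)$, constant in the non-lattice case and $\Delta$-periodic in the lattice case, such that $\Psi:=\Psi_0+\Psi_1$ is strictly positive and the following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] For $a\in\{0,1\}$ we have $\mu(\{x:|x-a|<e^{-\chi_an}\})=(\Psi_a(\log n)+o(1))\,n^{1-\beta}$.
\item[(ii)] If $h\in\mathcal H$, and $f$ is bounded, measurable and continuous at every point of $\SN\times\{0,1\}$, then
\[\Cor_n(f,h)=\Big(\sum_{a,a'\in\{0,1\}}\Psi_a(\log n)\,\bar h(a)\,Q^n(a,a')\,\bar f(a')+o(1)\Big)\,n^{1-\beta}.\]
\end{itemize}
In particular, if $f$ and $h$ vanish near $\SN\times\{0,1\}$ and have non-zero integrals, then
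\begin{equation}\label{q:sharp}
\Cor_n(f,h)\sim\Psi(\log n)\,n^{1-\beta}\int f\,d\nu\int h\,d\nu.
\end{equation}
\end{theorem}

Thus Theorem~\ref{t:upper} is optimal for every system in the class. Our last result shows that the periodic factor cannot be removed.

\begin{theorem}\label{t:model}
Consider one of the two models \eqref{q:model} with $\theta<1$. Put $a=1$ for the one-sided model and $a=0$ for the unimodal model. For $f,h$ as in Theorem~\ref{t:asymp}(ii),
\[\Cor_n(f,h)=\big(\Psi(\log n)\,\bar f(a)\,\bar h(a)+o(1)\big)\,n^{1-\beta},\]
and $\Psi$ is constant if and only if we are in the non-lattice case.
\end{theorem}

For instance, if $2x(1-x)$ is chosen with probability $p<\frac12$ and $4x(1-x)$ otherwise, and $\bar f(0)\bar h(0)\ne0$, then $|\Cor_n(f,h)|$ has exact order $n^{1+\log_2p}$, but $n^{-1-\log_2p}\Cor_n(f,h)$ has no limit.

\medskip
For the one-sided model, \cite[Theorems 1.3 and 1.4]{KZ} give the upper bound $O(n^\gamma)$ for each $\gamma>\gamma_1$ and, under restrictions on $\gamma_1$ and $\gamma_2$, a lower bound of order $n^{\gamma_2}$, where
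\[\gamma_1=\frac{\log\theta}{\log\ell_{\max}},\qquad \gamma_2=1+\max_{b\in\Sigma_B}\frac{\log\sum_{j\in\Sigma_B:\,\ell_j\ge\ell_b}p_j}{\log\ell_b},\qquad \ell_{\max}=\max_{b\in\Sigma_B}\ell_b.\]
By \eqref{q:beta} we have $\ell_b^\beta\sum_{j:\,\ell_j\ge\ell_b}p_j\le1\le\theta\,\ell_{\max}^{\beta-1}$. Hence $\gamma_2\le1-\beta\le\gamma_1$, and both inequalities are strict unless all $\ell_b$ are equal. For two bad maps with orders $2,4$ and probabilities $\frac18,\frac1{32}$, for example, $\gamma_1\approx-0.71$ and $\gamma_2=-1.5$, while the true exponent is $-1$.

\medskip
The article is organised as follows. Section~\ref{sec2} contains notation, the results we quote and local estimates on the maps. In Section~\ref{sec3} we induce on a cylinder defined by one good map, in the spirit of \cite{HKRVZ}, and obtain a Young tower, as was done in \cite{KZ}. The explicit computations of \cite{KZ} are not available in our generality. We replace them by a bound on the number of visits to a compact set before a return, proved by Kac's moment method (see \cite{FP}). In Section~\ref{sec4} we extract from stationarity a renewal equation at $c$ and a balance of mass at $0$ and $1$. The first of these steps follows the implicit renewal theory of Kesten \cite{Kes} and Goldie \cite{Gol}, where \eqref{q:beta} is the familiar equation for the tail exponent. In Section~\ref{sec5} we prove the three theorems, using \cite{G04} and the decomposition by first and last visit from \cite{G05}. Section~\ref{sec6} gives a Central Limit Theorem and some remarks.

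\section{Preliminaries}\label{sec2}

From now on $\theta<1$. We write $m=\PP\times\lambda$, and $C$ denotes a positive constant that may change from line to line. For $z=(\omega,x)$ we write $x_n=T^n_\omega(x)=T_{\omega_n}\circ\dots\circ T_{\omega_1}(x)$, with $x_0=x$. Sets are considered up to $m$-null sets. In particular we may assume that $x_n\in I_-\cup I_+$ for all $n$ and that $\omega$ contains infinitely many good symbols.

\subsection{Words and paths}
For a word $\mathbf b=b_1\cdots b_k\in\Sigma_B^*$, possibly empty, put $p_{\mathbf b}=\prod_ip_{b_i}$, $\ell_{\mathbf b}=\prod_i\ell_{b_i}$ and $T_{\mathbf b}=T_{b_k}\circ\dots\circ T_{b_1}$. Let $\mathbf b(\omega)$ be the longest prefix of $\omega$ in $\Sigma_B^*$ and put $\Lambda(\omega)=\ell_{\mathbf b(\omega)}$.

\begin{lemma}\label{l:Lambda}
We have $\PP(\Lambda>t)\le t^{-\beta}$ for $t>0$, and $\PP(\Lambda>t)\ge(\ell_{\max}t)^{-\beta}$ for $t\ge1$.
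\end{lemma}

\begin{proof}
Let $t\ge1$ and let $\mathcal D$ be the set of $\mathbf b\in\Sigma_B^*$ such that $\ell_{\mathbf b}>t$ and no proper prefix has this property. Then $\PP(\Lambda>t)=\sum_{\mathbf b\in\mathcal D}p_{\mathbf b}$. Each sequence in $\Sigma_B^{\mathbb N}$ has exactly one prefix in $\mathcal D$, and $(p_b\ell_b^\beta)_b$ is a probability vector. So $\sum_{\mathbf b\in\mathcal D}p_{\mathbf b}\ell_{\mathbf b}^\beta=1$. Now use that $t<\ell_{\mathbf b}\le\ell_{\max}t$ on $\mathcal D$.
\end{proof}

A \emph{path} of length $n\ge0$ is a string $w=(s_0,j_1,s_1,\dots,j_n,s_n)$ with $j_i\in\Sigma$, $s_i\in\{-,+\}$ and $T_{j_i}(I_{s_{i-1}})\supseteq I_{s_i}$. It determines an inverse branch $\psi_w:I_{s_n}\to I_{s_0}$ of $T_{j_n}\circ\dots\circ T_{j_1}$, a weight $p_w=\prod_ip_{j_i}$ and a cylinder
\[[w]=\{z:\omega_i=j_i\text{ for }1\le i\le n,\ x_i\in I_{s_i}\text{ for }0\le i\le n\}=[j_1\cdots j_n]\times\psi_w(I_{s_n}).\]
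By (A1) the cylinders of length $n$ form a partition, and $F^n$ maps $[w]$ bijectively onto $\SN\times I_{s_n}$ with Jacobian $(p_w|D\psi_w(x_n)|)^{-1}$ with respect to $m$.

\subsection{Induced systems and renewal theorems}\label{s:tower}
Let $m(Y)>0$, and suppose that the first return time $\varphi:Y\to\mathbb N$ is finite almost everywhere. Let $\mathcal P$ be a countable partition of $Y$. The separation time $\sep(z,z')$ is the least $n\ge0$ for which $(F^\varphi)^nz$ and $(F^\varphi)^nz'$ lie in different elements of $\mathcal P$. For $\tau\in(0,1)$ consider the following conditions.
\begin{itemize}
\item[(t1)] On each $P\in\mathcal P$ the function $\varphi$ has a constant value $\varphi_P$, and $F^\varphi:P\to Y$ is a bijection that is non-singular in both directions. Moreover $\gcd\{\varphi_P\}=1$, and $\sep(z,z')<\infty$ if $z\ne z'$.
\item[(t2)] The Jacobian satisfies $|\log J_mF^\varphi(z)-\log J_mF^\varphi(z')|\le C\tau^{\sep(z,z')}$ for all $P\in\mathcal P$ and $z,z'\in P$.
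\item[(t3)] $\int_Y\varphi\,dm<\infty$.
\end{itemize}
For a function $v$ on a subset of $Y$ put $\|v\|_{\mathcal B}=\sup|v|+\sup_{z\ne z'}|v(z)-v(z')|\tau^{-\sep(z,z')}$. Let $\mathcal B$ be the space of functions on $Y$ with finite norm. Projecting the tower over $Y$ to the phase space, \cite[Theorem 1]{Y99} reads as follows.

\begin{theorem}[Young]\label{t:young}
Under (t1)--(t3), $F$ has a mixing invariant probability measure $\nu\ll m$ such that $\nu|_Y$ is $F^\varphi$-invariant and, for bounded measurable $\phi$,
\begin{equation}\label{q:spread}
\int\phi\,d\nu=\int_Y\sum_{l=0}^{\varphi-1}\phi\circ F^l\,d\nu=\int_Y\sum_{l=1}^{\varphi}\phi\circ F^l\,d\nu.
\end{equation}
On $Y$ the density $d\nu/dm$ belongs to $\mathcal B$ and is bounded away from zero.
\end{theorem}

Let $\mathcal L$ be the transfer operator of $F$ with respect to $\nu$, and $\mathcal R$ that of $F^\varphi$ with respect to $\nu|_Y$. By Theorem~\ref{t:young}, (t2) also holds for the Jacobian $J_\nu F^\varphi$, which is therefore comparable to $1/\nu(P)$ on $P$. Since $\mathcal R(\one_Pv)=(v/J_\nu F^\varphi)\circ(F^\varphi|_P)^{-1}$, this gives
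\begin{equation}\label{q:RP}
\|\mathcal R(\one_Pv)\|_{\mathcal B}\le C\,\nu(P)\,\big\|v|_P\big\|_{\mathcal B},\qquad P\in\mathcal P.
\end{equation}
Put
\[q_n=\nu(\{z\in Y:\varphi(z)>n\}),\qquad t_n=\sum_{k>n}q_k,\qquad\mathcal E(n)=(n+1)^{-\beta}\sum_{k=1}^{n+1}k^{1-\beta}.\]
The order of $\mathcal E(n)$ is $n^{-\beta}$ if $\beta>2$, $n^{-2}\log n$ if $\beta=2$ and $n^{2-2\beta}$ if $1<\beta<2$. It is always $o(n^{1-\beta})$. The next result is \cite[Theorem 1.1]{G04} for the operators $\one_Y\mathcal L^n\one_Y$ on $\mathcal B$. Its hypotheses are verified for such towers in \cite[Sections 6 and 7]{G04}.

\begin{theorem}[Gou\"ezel]\label{t:gouezel}
Assume (t1)--(t3) and $q_n=O(n^{-\beta})$. Then for all $n\ge0$ and $v\in\mathcal B$, extended by zero outside $Y$,
\[\sup_Y\Big|\mathcal L^nv-(1+t_n)\int_Yv\,d\nu\Big|\le C\,\mathcal E(n)\,\|v\|_{\mathcal B}.\]
\end{theorem}

We also need the key renewal theorem, see \cite[Chapter XI]{Fel}, in the following form.

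\begin{theorem}\label{t:renewal}
Let $Z:\mathbb R\to\mathbb R$ be continuous with $Z(y)\to0$ as $y\to-\infty$. Suppose that
\[\phi(y):=Z(y)-\sum_{b\in\Sigma_B}p_b\ell_b^\beta\,Z(y-\log\ell_b)\]
is $O(e^{-\epsilon|y|})$ for some $\epsilon>0$. Put $\kappa=\sum_bp_b\ell_b^\beta\log\ell_b$. Then $Z(y)-Z_\infty(y)\to0$ as $y\to\infty$, where $Z_\infty=\kappa^{-1}\int\phi$ in the non-lattice case and $Z_\infty(y)=\kappa^{-1}\Delta\sum_{k\in\mathbb Z}\phi(y+k\Delta)$ in the lattice case.
\end{theorem}

\subsection{Properties of good and bad maps}
We measure closeness to the three special points by
\[u(x)=-\log\operatorname{dist}(x,\{0,c,1\}).\]
The first lemma is a form of the Koebe Principle. The concavity argument goes back to Misiurewicz \cite{Mis}.

\begin{lemma}\label{l:koebe}
For each path $w$ we have $\big|D\log|D\psi_w|\big|\le2e^{u}$ on the domain of $\psi_w$.
\end{lemma}

\begin{proof}
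As the inverse of a map with non-positive Schwarzian derivative, $\psi_w$ satisfies $\mathbf S\psi_w\ge0$. So $\phi=|D\psi_w|^{-1/2}$ satisfies $D^2\phi=-\frac12\phi\,\mathbf S\psi_w\le0$. For a positive concave function on an interval, $|D\phi|/\phi$ is at most the reciprocal of the distance to the boundary.
\end{proof}

For $\delta>0$ put $U_a=\{x\in I_-\cup I_+:|x-a|<\delta\}$ for $a\in\{0,c,1\}$, and let $K$ be the compact set $(I_-\cup I_+)\setminus(U_0\cup U_c\cup U_1)$.

\begin{lemma}\label{l:local}
There is an $A>1$ such that the following hold for all small $\delta$ and all $j\in\Sigma$.
\begin{itemize}
\item[(i)] If $a\in\{0,1\}$ and $x\in U_a$, then $T_j(x)\in K\cup U_{T_j(a)}$ and $A^{-1}\le u(x)-u(T_jx)\le A$. Moreover $u(x)-u(T_jx)\to\log|DT_j(a)|$ as $x\to a$.
\item[(ii)] If $x\in U_c\cap I_s$, then $|u(T_jx)-\ell_{j,s}u(x)|\le A$. If the branch is bad, then $T_j(x)\in U_c\cap I_S$. If it is full, then $T_j(x)\in K\cup U_a$, where $a\in\{0,1\}$ is its limit at $c$.
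\item[(iii)] If $x\in U_c\cap I_S$ and $\mathbf b\in\Sigma_B^*$, then $\ell_{\mathbf b}\le u(T_{\mathbf b}x)\le2\ell_{\mathbf b}u(x)$.
\item[(iv)] $T_j(K)$ is a compact subset of $(0,1)$, and $m(\{x_0\in K\}\cap F^{-1}B)\le C\,m(B)$ for measurable $B$, with $C$ depending on $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (A3), and (ii) by integrating (A2). Put $A'=A/(\min_b\ell_b-1)$. By (ii) and induction, $\ell_{\mathbf b}(u(x)-A')\le u(T_{\mathbf b}x)\le\ell_{\mathbf b}(u(x)+A')$; compare \cite[Section 2]{HKRVZ}. This gives (iii) once $-\log\delta\ge A'+1$. Part (iv) holds by (A1) and because $|DT_j|$ is bounded below on $K$.
\end{proof}

If all maps fix both $0$ and $1$, we call $\{0\}$ and $\{1\}$ the \emph{classes}. Otherwise $\{0,1\}$ is the only class. On each class $E$ the matrix $Q$ has a unique stationary probability vector $(\pi(a))_{a\in E}$. By the law of large numbers for finite Markov chains, the limit $\chi_a$ exists and for $a\in E$ it equals
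\[\chi_E:=\sum_{a'\in E}\pi(a')\sum_{j\in\Sigma}p_j\log|DT_j(a')|>0.\]

\section{Inducing the random map on a cylinder}\label{sec3}

\subsection{The inducing domain}
Fix $g\in\Sigma_G$ for this section. The four paths $(-,g,s_1,g,s_2)$ divide $I_-$ into four intervals. Let $w_*$ be the path of one of the two middle intervals, call this interval $J$, and put
\[Y=[w_*]=[gg]\times J.\]
We fix $\delta$ so small that Lemma~\ref{l:local} holds and the closure of $J$ lies in the interior of $K$.

Let $W_n$ be the union of the cylinders of those paths of length $n$ in which $w_*$ does not occur, that is,
\[W_n=\{z:F^iz\notin Y\text{ for }0\le i\le n-2\}.\]
Let $G_n=\sum_wp_w|D\psi_w|$, where the sum is over the same paths and each term is zero outside its domain. Then $m(W_n\cap F^{-n}B)=\int_BG_n(x)\,dm(\omega,x)$ for measurable $B$. Writing $\|G_n\|_K=\sup_KG_n$, we get
\begin{equation}\label{q:markov}
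m\big(W_n\cap\{x_n\in K\}\cap F^{-n}B\big)\le\|G_n\|_K\,m(B).
\end{equation}

\begin{lemma}\label{l:green}
For all $n\ge0$ we have $\sum_{k\ge n}\|G_k\|_K\le C\,m(W_n)$.
\end{lemma}

\begin{proof}
For $s\in\{-,+\}$ the interval $J_s=I_s\cap T_g^{-1}J$ has compact closure in $I_s$. Applying Lemma~\ref{l:koebe} to each term of $G_k$ gives
\[\sup_{K\cap I_s}G_k\le C\int_{J_s}G_k\,d\lambda=C\,p_g^{-3}\,m\big(W_k\cap F^{-k}([ggg]\times J_s)\big).\]
A point $z$ of the last set has $F^{k+1}z\in Y$, so it lies in $W_k\setminus W_{k+3}$. Hence $\|G_k\|_K\le C(m(W_k)-m(W_{k+3}))$, and we sum over $k\ge n$.
\end{proof}

\subsection{Estimates on the first return time}
We first bound the length of one excursion from $K$. Put $V_n=\{z:x_i\notin K\text{ for }0\le i\le n\}$.

\begin{lemma}\label{l:V}
On $V_n$ we have $n\le C\Lambda(\omega)u(x)$. Consequently $m(V_n)=O(n^{-\beta})$.
\end{lemma}

\begin{proof}
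Let $z\in V_n$. If $x_0\in U_0\cup U_1$, then by Lemma~\ref{l:local}(i) all of $x_0,\dots,x_n$ lie in $U_0\cup U_1$, and $u(x_0)\ge n/A$. If $x_0\in U_c$, let $k\ge0$ be the number of initial steps that use a bad branch. Then $k+1\le C\Lambda(\omega)$, and $u(x_{k+1})\le C\Lambda(\omega)u(x_0)$ by Lemma~\ref{l:local}(ii) and (iii). If $n\ge k+1$, then $x_{k+1}\in U_0\cup U_1$, so $n-k-1\le Au(x_{k+1})$ by the first case. As $\Lambda\ge1$ and $u\ge\log2$, the first claim follows. Lemma~\ref{l:Lambda} now gives $m(V_n)\le Cn^{-\beta}\int u^\beta\,d\lambda$, and the integral is finite.
\end{proof}

The logarithm in the next estimate will be removed in Lemma~\ref{l:trap}.

\begin{prop}\label{p:W}
We have $m(W_n)=O\big((n^{-1}\log n)^\beta\big)$, and the same bound holds for $m(\{z\in Y:\varphi(z)>n\})$.
\end{prop}

\begin{proof}
Let $N(z)$ be the number of $n\ge0$ with $z\in W_n$ and $x_n\in K$. By Lemma~\ref{l:green}, $M=\sum_n\|G_n\|_K$ is finite. Suppose that $n_1<\dots<n_k$ are all counted by $N(z)$, and put $n_0=0$. Then $F^{n_{i-1}}z\in W_{n_i-n_{i-1}}$ and $x_{n_i}\in K$ for $1\le i\le k$. By $k$ applications of \eqref{q:markov}, the set of such $z$ has measure at most $\prod_i\|G_{n_i-n_{i-1}}\|_K$. Summing over $n_1<\dots<n_k$ gives $\int\binom Nk\,dm\le M^k$, so $\int(1+\frac1{2M})^N\,dm\le2$. Hence for large $n$ we can choose an integer $k$ of order $\log n$ with $m(N>k)\le n^{-\beta}$.

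Put $l=\lfloor(n+1-k)/(k+1)\rfloor-1$, which has order $n/\log n$. If $z\in W_n$ and $N(z)\le k$, then at most $k$ of the points $x_0,\dots,x_n$ lie in $K$. So $l+1$ consecutive ones lie outside $K$, starting either at time $0$ or directly after a visit to $K$. By \eqref{q:markov} and Lemma~\ref{l:local}(iv),
\[m(W_n)\le n^{-\beta}+m(V_l)+\sum_{i\le n}\|G_i\|_K\,m\big(\{x_0\in K\}\cap F^{-1}V_l\big)\le n^{-\beta}+C\,m(V_l).\]
Lemma~\ref{l:V} gives the first bound. The second follows from Lemma~\ref{l:local}(iv), because $Y\cap\{\varphi>n\}=Y\cap F^{-1}W_{n+1}$.
\end{proof}

\subsection{Estimates on the induced map}
Let $\mathcal P$ consist of the cylinders $[w]$ such that $w_*$ occurs exactly twice in $w$, at the beginning and at the end. The two occurrences may overlap. By Proposition~\ref{p:W} this is a partition of $Y$, and $\varphi=n$ on $[w]$ if $w$ has length $n+2$.

\begin{prop}\label{p:tower}
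There is a $\tau_0\in(0,1)$ such that
\begin{equation}\label{q:contract}
d(F^lz,F^lz')\le C\tau_0^{\sep(z,z')}\qquad\text{for all }P\in\mathcal P,\ z,z'\in P\text{ and }0\le l\le\varphi_P.
\end{equation}
Conditions (t1)--(t3) hold for each $\tau\in[\tau_0,1)$.
\end{prop}

\begin{proof}
Lemma~\ref{l:koebe}, applied on $K\cap I_-$, gives a $\tau_1<1$ with $\lambda(\psi_v(J))\le\tau_1\lambda(\psi_v(I_-))$ for every path $v$ that ends in $-$. So appending $w_*$ to a path shrinks its interval by at least the factor $\tau_1$. A path with $k$ occurrences of $w_*$ has length at least $k$ and contains $\lfloor k/2\rfloor$ occurrences that have no step in common. Its cylinder therefore has diameter at most $2^{-k}+\tau_1^{\lfloor k/2\rfloor}$. For $z,z',l$ as in \eqref{q:contract} and any integer $k\le\sep(z,z')$, the points $F^lz$ and $F^lz'$ lie in such a cylinder. This proves \eqref{q:contract}, and it shows that $\sep(z,z')<\infty$ for $z\ne z'$.

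Let $P=[w]\in\mathcal P$, and let $v$ consist of the first $\varphi_P$ steps of $w$. Then $F^\varphi$ maps $P$ bijectively onto $Y$ with Jacobian $(p_v|D\psi_v(x_{\varphi_P})|)^{-1}$, where $x_{\varphi_P}\in J$. So (t2) follows from Lemma~\ref{l:koebe} and \eqref{q:contract}. Since $T_g^3(J)=(0,1)$, we have $m(Y\cap F^{-n}Y)>0$ for all $n\ge3$. Every return time is a sum of first return times, so $\gcd\{\varphi_P\}=1$. Finally, (t3) follows from Proposition~\ref{p:W}, as $\beta>1$.
\end{proof}

\section{The acs probability measure}\label{sec4}

\subsection{Existence and bounds on the density}\label{s:exist}
Let $\nu$ be the measure from Theorem~\ref{t:young}. It has the form $\PP\times\mu$, as is well known \cite{Mor}. Indeed, its density is an $L^1(m)$-limit of functions of $(\omega_1,\dots,\omega_k,x)$. The $k$-th power of the transfer operator with respect to $m$ fixes the density, does not increase distances, and turns such a function into a function of $x$ alone.

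So $\mu$ is an acs probability measure, and by Theorem~\ref{t:young} its density is bounded away from zero on $J$. The map $T_g^3:J\to(0,1)$ is a diffeomorphism with bounded derivative and $\mu\ge p_g^3(T_g^3)_*\mu$, so the density is bounded away from zero on $(0,1)$. Hence $\nu$ is mixing and equivalent to $m$, and therefore $\mu$ is the only acs probability measure. This proves the first part of Theorem~\ref{t:upper}.

\begin{lemma}\label{l:numarkov}
For all $n\ge0$ and measurable $B$,
\[\nu\big(W_n\cap\{x_n\in K\}\cap F^{-n}B\big)\le C\,m(W_n)\,m(B).\]
In particular, taking $n=0$, the density of $\mu$ is bounded on $K$.
\end{lemma}

\begin{proof}
Call the set on the left $D_n$. By \eqref{q:spread}, $\nu(D_n)\le C\sum_{k\ge0}m(Y\cap\{\varphi>k\}\cap F^{-k}D_n)$. For $k\ge1$ the set in this sum is contained in $Y\cap F^{-1}D_{k+n-1}$. So Lemma~\ref{l:local}(iv) and \eqref{q:markov} give $\nu(D_n)\le C\sum_{k\ge n}\|G_k\|_K\,m(B)$, and Lemma~\ref{l:green} applies.
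\end{proof}

\subsection{The measure near $c$}
For a class $E$ we define the part $O_E$ of $U_c\cap I_S$ that the good maps send towards $E$. If there is one class, then $O_E=U_c\cap I_S$. If there are two classes, then all branches are increasing, and we put $O_{\{1\}}=U_c\cap I_S\cap I_-$ and $O_{\{0\}}=U_c\cap I_S\cap I_+$. In both cases the sets $O_E$ partition $U_c\cap I_S$, and the bad maps send each $O_E$ into itself. Put
\[H_E(t)=\int_{O_E}(u-t)_+\,d\mu,\qquad t\ge0.\]

\begin{prop}\label{p:c}
The following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $\mu(U_c\cap\{u>t\})=O(t^{-\beta})$ and $\mu((U_c\setminus I_S)\cap\{u>t\})=O(e^{-t})$.
\item[(ii)] $H_E(t)=(Z_E(\log t)+o(1))\,t^{1-\beta}$, where $Z_E$ is continuous, constant in the non-lattice case and $\Delta$-periodic in the lattice case. If $O_E\ne\emptyset$, then $Z_E$ is strictly positive.
\end{itemize}
\end{prop}

\begin{proof}
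By Lemma~\ref{l:local}, a point can reach $U_c$ in one step only from $K$, or from $U_c\cap I_S$ by a bad branch. The mass that arrives from $K$ has a bounded density, by Lemmas~\ref{l:numarkov} and \ref{l:local}(iv). So $\mu$ has a bounded density on $U_c\setminus I_S$, which gives the second part of (i). Let $O_E\neq\emptyset$, the other case being trivial. The restriction $\mu_E$ of $\mu$ to $O_E$ satisfies
\begin{equation}\label{q:muE}
\mu_E=\eta+\sum_{b\in\Sigma_B}p_b(T_b)_*\mu_E,
\end{equation}
where $\eta$ is a measure on $O_E$ with bounded density. Put $p_G=\sum_{g\in\Sigma_G}p_g>0$. Since $\mu_E$ is finite and non-zero, iteration gives $\mu_E=\sum_{\mathbf b\in\Sigma_B^*}p_{\mathbf b}(T_{\mathbf b})_*\eta$, and $\eta\ne0$. As $\PP(\mathbf b(\omega)=\mathbf b)=p_Gp_{\mathbf b}$, Lemma~\ref{l:local}(iii) yields
\[\eta(O_E)\,\PP(\Lambda>t)\le p_G\,\mu_E(u>t)\le\int\PP\big(2\Lambda u(x)>t\big)\,d\eta(x).\]
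We have $\int u^\beta\,d\eta<\infty$, so by Lemma~\ref{l:Lambda},
\begin{equation}\label{q:twosided}
C^{-1}t^{-\beta}\le\mu_E(u>t)\le Ct^{-\beta},\qquad t\ge1.
\end{equation}
This completes (i), and it shows that $H_E$ is finite and continuous.

Now integrate $(u-t)_+$ against \eqref{q:muE}. The term with $\eta$ is $O(e^{-t})$. By Lemma~\ref{l:local}(ii),
\begin{equation}\label{q:replace}
\big|(u(T_bx)-t)_+-(\ell_bu(x)-t)_+\big|\le A\,\one_{\{\ell_bu(x)>t-A\}},\qquad x\in O_E.
\end{equation}
Together with \eqref{q:twosided} this gives
\[H_E(t)=\sum_{b\in\Sigma_B}p_b\ell_b\,H_E(t/\ell_b)+O(t^{-\beta}).\]
Put $Z(y)=e^{(\beta-1)y}H_E(e^y)$. The function $\phi$ in Theorem~\ref{t:renewal} is then $O(e^{-y})$ as $y\to\infty$, and both $Z$ and $\phi$ are $O(e^{(\beta-1)y})$ as $y\to-\infty$. So (ii) holds with $Z_E=Z_\infty$. Positivity follows from $H_E(t)\ge t\,\mu_E(u>2t)$ and \eqref{q:twosided}.
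\end{proof}

\subsection{The measure near $0$ and $1$}
For $a\in\{0,1\}$ put $M_a(t)=\mu(U_a\cap\{u>t\})$.

\begin{prop}\label{p:ends}
Let $E$ be a class and $a\in E$. For all large $t$ and all $L\ge0$,
\begin{equation}\label{q:window}
M_a(t)-M_a(t+L)\le C(1+L)\,t^{-\beta}\qquad\text{and}\qquad M_a(t)\le Ct^{1-\beta}.
\end{equation}
Moreover, as $t\to\infty$,
\begin{equation}\label{q:M}
M_a(t)=\frac{\pi(a)}{\chi_E}\sum_{g\in\Sigma_G}p_gr_g\,H_E(t/r_g)+o(t^{1-\beta}).
\end{equation}
\end{prop}

\begin{proof}
Put $U_E=\bigcup_{a\in E}U_a$. For $B\subseteq U_E$ let $\iota(B)=\sum_jp_j\,\mu(T_j^{-1}B\setminus U_E)$ be the mass that enters $B$ from outside $U_E$. By Lemma~\ref{l:local}, for large $t$ the set $U_E\cap\{u>t\}$ is entered only from $O_E$, by the good maps, and from $U_c\setminus I_S$. By Proposition~\ref{p:c}(i) and Lemma~\ref{l:local}(ii), the contribution of $U_c\setminus I_S$ is exponentially small in $t$. For the contribution of $O_E$ we argue as in \eqref{q:replace}, with $r_g$ in place of $\ell_b$. This gives
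\begin{equation}\label{q:iota}
\iota(u>t)=O(t^{-\beta}),\qquad\int(u-t)_+\,d\iota=\sum_{g\in\Sigma_G}p_gr_gH_E(t/r_g)+O(t^{-\beta}).
\end{equation}

By stationarity, the mass that leaves $U_E\cap\{u>t\}$ in one step equals the mass that enters it. Since $u$ decreases along orbits in $U_E$, this means that for large $t$,
\begin{equation}\label{q:flux}
\sum_{j\in\Sigma}p_j\,\mu\big(\{x\in U_E:u(T_jx)\le t<u(x)\}\big)=\iota(u>t).
\end{equation}
By Lemma~\ref{l:local}(i) the left-hand side is at least $\mu(U_E\cap\{t<u\le t+A^{-1}\})$. This measure is therefore $O(t^{-\beta})$, and summing over adjacent windows gives \eqref{q:window}.

Next apply stationarity to $U_{a'}\cap\{u>t\}$ for $a'\in E$. By Lemma~\ref{l:local}(i), \eqref{q:window} and \eqref{q:iota} we get $M_{a'}(t)=\sum_{a\in E}M_a(t)Q(a,a')+O(t^{-\beta})$. The left kernel of $I-Q$ on $E$ is spanned by $\pi$, so
\begin{equation}\label{q:pi}
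M_a(t)=\pi(a)M_E(t)+O(t^{-\beta}),\qquad\text{where }M_E=\sum_{a'\in E}M_{a'}.
\end{equation}

Finally, integrating \eqref{q:flux} from $t$ to $\infty$ gives
\[\sum_{j\in\Sigma}p_j\int_{U_E\cap\{u>t\}}\big(u(x)-\max\{t,u(T_jx)\}\big)\,d\mu(x)=\int(u-t)_+\,d\iota.\]
The integrand on the left lies in $[0,A]$. On $U_a\cap\{u>t+A\}$ it equals $\log|DT_j(a)|+o(1)$, uniformly as $t\to\infty$. By \eqref{q:window} and \eqref{q:pi} the left-hand side is thus $\chi_EM_E(t)+o(t^{1-\beta})$. Now \eqref{q:M} follows from \eqref{q:iota} and \eqref{q:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}(i)]
For $a$ in the class $E$ put
\begin{equation}\label{q:Psi}
\Psi_a(y)=\frac{\pi(a)}{\chi_E^{\,\beta}}\sum_{g\in\Sigma_G}p_gr_g^\beta\,Z_E\Big(y+\log\frac{\chi_E}{r_g}\Big).
\end{equation}
By \eqref{q:M} and Proposition~\ref{p:c}(ii), $M_a(\chi_at)=(\Psi_a(\log t)+o(1))\,t^{1-\beta}$ as $t\to\infty$. At least one class has $O_E\ne\emptyset$, and it contains a point with $\pi(a)>0$. So $\Psi$ is strictly positive.
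\end{proof}

\section{Decay of correlations}\label{sec5}

\subsection{The upper bound}
The set of points that avoid $Y$ at the times $0,\dots,n$ is $W_{n+2}$. We show that it is almost equal to its subset
\[V_n^*=\{z:x_i\in U_0\cup U_1\text{ for }0\le i\le n\}.\]

\begin{lemma}\label{l:trap}
We have $\nu(W_{n+2}\setminus V_n^*)=O((n^{-1}\log n)^\beta)$, $\nu(W_{n+2})=O(n^{1-\beta})$ and $q_n=O(n^{-\beta})$.
\end{lemma}

\begin{proof}
If $z\in W_{n+2}\setminus V_n$, then $z\in W_i\cap\{x_i\in K\}\cap F^{-i}W_{n-i}$ for some $i\le n$. By Lemma~\ref{l:numarkov} and Proposition~\ref{p:W},
\[\nu(W_{n+2}\setminus V_n)\le C\sum_{i=0}^nm(W_i)\,m(W_{n-i})=O\big((n^{-1}\log n)^\beta\big).\]
If $z\in V_n\setminus V_n^*$, then $x_0\in U_c$ by Lemma~\ref{l:local}(i). So Lemmas~\ref{l:V} and \ref{l:Lambda} and Proposition~\ref{p:c}(i) give
\[\nu(V_n\setminus V_n^*)\le\int_{U_c}\min\{1,(Cu/n)^\beta\}\,d\mu=O(n^{-\beta}\log n).\]
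This proves the first claim. On $V_n^*$ we have $u(x_0)>n/A$, so $\nu(V_n^*)=O(n^{1-\beta})$ by \eqref{q:window}, and the second claim follows. By \eqref{q:spread} we have $\nu(W_{n+2})=t_n$. As $q_n$ is non-increasing, $nq_{2n}\le t_n$, which gives the third claim.
\end{proof}

The next proposition reduces the correlations to an integral over $W_{n+2}$. Write $\tilde f=f-\int f\,d\nu$ and $\tilde h=h-\int h\,d\nu$, so that $\Cor_n(f,h)=\int\tilde f\circ F^n\cdot\tilde h\,d\nu$.

\begin{prop}\label{p:reduce}
Let $\alpha\in(0,1)$. For all $f\in L^\infty(\nu)$, $h\in\mathcal H_\alpha$ and $n\ge1$,
\[\Big|\Cor_n(f,h)-\int_{W_{n+2}}\tilde f\circ F^n\cdot\tilde h\,d\nu\Big|\le C\,\mathcal E(n)\,\|f\|_\infty\|h\|_\alpha.\]
\end{prop}

\begin{proof}
We may assume that $f$ and $h$ have zero integral and that $\|f\|_\infty,\|h\|_\alpha\le1$. All constants below are then independent of $f$ and $h$. Take $\tau=\tau_0^\alpha$ in the definition of $\mathcal B$. Let $Y_k$ be the set of points whose first visit to $Y$ occurs at time $k\ge0$, and put
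\[f_i=\one_{Y\cap\{\varphi>i\}}\,f\circ F^i,\qquad h_k=\mathcal L^k(\one_{Y_k}h),\qquad a_i=\int f_i\,d\nu,\qquad b_k=\int h_k\,d\nu.\]
These functions vanish outside $Y$. By \eqref{q:spread} we have $\sum_ia_i=\sum_kb_k=0$. For $z\in Y$ and $1\le l\le\varphi(z)$ the point $F^lz$ lies in $Y_{\varphi(z)-l}$, so \eqref{q:spread} also gives
\[h_k=\sum_{P:\,\varphi_P>k}\mathcal R\big(\one_P\,h\circ F^{\varphi_P-k}\big).\]
By \eqref{q:RP} and \eqref{q:contract} we obtain $\|h_k\|_{\mathcal B}\le Cq_k$. Clearly $\int|f_i|\,d\nu\le q_i$. In particular $a_n$ and $b_n$ are $O(n^{-\beta})$, by Lemma~\ref{l:trap}.

Split the complement of $W_{n+2}$ according to the first time $k$ and the last time $n-i$ in $\{0,\dots,n\}$ at which the orbit is in $Y$. By Lemma~\ref{l:trap} we may apply Theorem~\ref{t:gouezel}. With $*$ for convolution of sequences and $\one$ for the constant sequence, we get
\begin{equation}\label{q:conv}
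\begin{split}
\int_{W_{n+2}^c}f\circ F^n\cdot h\,d\nu&=\sum_{i+j+k=n}\int f_i\cdot\mathcal L^jh_k\,d\nu\\
&=(\one*a*b)_n+(t*a*b)_n+O\big((\mathcal E*q*q)_n\big).
\end{split}
\end{equation}
Both $(q*q)_n$ and $(a*b)_n$ are $O(n^{-\beta})$, and $\mathcal E(n)=O(n^{1-\beta})$. Splitting the convolution at $n/2$ shows that the last term in \eqref{q:conv} is $O(\mathcal E(n))$.

For the other two terms, consider sequences with $X_n=O(n^{1-\beta})$, $X_n-X_{n-1}=O(n^{-\beta})$, $y_n=O(n^{-\beta})$ and $\sum_ny_n=0$. Then
\[(X*y)_n=\sum_{k\le n/2}(X_{n-k}-X_n)y_k-X_n\sum_{k>n/2}y_k+\sum_{n/2<k\le n}X_{n-k}y_k.\]
The first and third terms are $O(n^{-\beta}\sum_{k=1}^nk^{1-\beta})$ and the second is $O(n^{2-2\beta})$. So $(X*y)_n=O(\mathcal E(n))$. We apply this once with $X_n=(\one*a)_n=-\sum_{i>n}a_i$ and $y=b$, and once with $X=t$ and $y=a*b$. It follows that \eqref{q:conv} is $O(\mathcal E(n))$.
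\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The statements on $\mu$ were proved in Section~\ref{s:exist}. The bound follows from Proposition~\ref{p:reduce} and the estimate $\nu(W_{n+2})=O(n^{1-\beta})$ of Lemma~\ref{l:trap}.
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{t:asymp}(ii)]
Put $V_{n,a}=V_n^*\cap\{x_0\in U_a\}$. By Proposition~\ref{p:reduce} and Lemma~\ref{l:trap},
\begin{equation}\label{q:start}
\Cor_n(f,h)=\sum_{a\in\{0,1\}}\int_{V_{n,a}}\tilde f\circ F^n\cdot\tilde h\,d\nu+o(n^{1-\beta}).
\end{equation}
Fix $a$. We compare $V_{n,a}$ with the product set $D_n=\SN\times(U_a\cap\{u>\chi_an\})$.

Suppose that $x_0\in U_a$ and $x_1,\dots,x_{k-1}\in U_0\cup U_1$. By Lemma~\ref{l:local}(i) we have $x_i\in U_{T^i_\omega(a)}$ and $u(x_{k-1-i})\ge i/A$ for $i<k$. The limit statement in the same lemma then gives
\begin{equation}\label{q:linear}
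\big|u(x_0)-u(x_k)-\log|DT_\omega^k(a)|\big|\le e_k,
\end{equation}
where $e_k=o(k)$ does not depend on $(\omega,x)$. Let $0<\epsilon<\chi_a/4$ and put
\[\Omega_n=\big\{\omega:\big|\log|DT^k_\omega(a)|-k\chi_a\big|+e_k\le\epsilon n\text{ for all }k\le n\big\}.\]
Then $\PP(\Omega_n)\to1$. Put $D_n^\pm=\Omega_n\times(U_a\cap\{u>(\chi_a\pm2\epsilon)n\})$ and let $n$ be large. On $D_n^+$, induction on $k$ with \eqref{q:linear} shows that $x_k\in U_{T_\omega^k(a)}$ and $u(x_k)>\epsilon n$ for all $k\le n$. Conversely, if $z\in V_{n,a}$ and $\omega\in\Omega_n$, then \eqref{q:linear} with $k=n$ gives $z\in D_n^-$. So $D_n^+\subseteq V_{n,a}\cap D_n$ and
\[\nu\big((V_{n,a}\cup D_n)\setminus D_n^+\big)\le\nu(D_n^-\setminus D_n^+)+\PP(\Omega_n^c)\,M_a\big(\min\{\chi_a,A^{-1}\}\,n\big).\]
By \eqref{q:window} the right-hand side is at most $(C\epsilon+o(1))\,n^{1-\beta}$, with $C$ independent of $\epsilon$.

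Since $\SN\times\{0,1\}$ is compact, $f(\omega,x)\to f(\omega,a')$ as $x\to a'\in\{0,1\}$, uniformly in $\omega$. The same holds for $h$. Hence, uniformly on $D_n^+$,
\[\tilde f(F^n(\omega,x))\,\tilde h(\omega,x)=\tilde f(F^n(\omega,a))\,\tilde h(\omega,a)+o(1).\]
We use that $\nu$ is a product measure and let $\epsilon\to0$ to obtain
\begin{equation}\label{q:product}
\int_{V_{n,a}}\tilde f\circ F^n\cdot\tilde h\,d\nu=M_a(\chi_an)\int\tilde f(F^n(\omega,a))\,\tilde h(\omega,a)\,d\PP(\omega)+o(n^{1-\beta}).
\end{equation}

It remains to evaluate the last integral. The function $\tilde h(\cdot,a)$ is a uniform limit of functions $\phi$ of finitely many symbols. If $\phi$ depends on $\omega_1,\dots,\omega_k$ and $n\ge k$, then by independence
\[\int\tilde f(F^n(\omega,a))\,\phi(\omega)\,d\PP=\int(Q^{n-k}\bar f)(T_\omega^k(a))\,\phi(\omega)\,d\PP.\]
If $Q$ is a permutation matrix, then $(Q^{n-k}\bar f)(T_\omega^k(a))=(Q^n\bar f)(a)$. Otherwise $Q^n$ converges to a matrix with equal rows, and the same equality holds up to $o(1)$. So the integral on the right of \eqref{q:product} equals $\bar h(a)(Q^n\bar f)(a)+o(1)$. Combining this with \eqref{q:start} and part (i) proves (ii). If $f$ and $h$ vanish near $\SN\times\{0,1\}$, then $\bar f=-\int f\,d\nu$ and $\bar h=-\int h\,d\nu$ at both endpoints, which gives \eqref{q:sharp}.
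\end{proof}

\subsection{Oscillation in the two models}
We detect the oscillation by a non-real pole of a Mellin transform, a standard device (see \cite{FGD}). To show that such a pole exists we need a representation of the density that arrives through full branches. In this subsection we consider the models \eqref{q:model} and write $y=1-2x\in(-1,1)$.

\begin{lemma}\label{l:pick}
Let $\eta=\sum p_j(T_j)_*(\mu|_{I_s})$, where the sum is over all full branches $T_j|_{I_s}$. There is a finite positive measure $\xi$ on $[-1,1]$ such that
\begin{equation}\label{q:pick}
\frac{d\eta}{d\lambda}(x)=\int\frac{d\xi(t)}{(1-ty)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Each inverse branch of a map $T_j$ has one of the forms
\[\tfrac12\big(1\pm(1-x)^{1/r_g}\big),\qquad\tfrac12\big(1\pm(1-2x)^{1/\ell_b}\big),\qquad\tfrac12(1+x).\]
The exponents are at most $1$. So each of these extends holomorphically from its real domain to both open half-planes, and maps each half-plane into one of the two. Let $\psi$ be an inverse branch of some $T^n_\omega$ whose last step is full. It is defined on $(0,1)$ and has the same property. As a function of $y$, either $\psi$ or $-\psi$ is thus a Pick function that continues analytically across $(-1,1)$. By the Nevanlinna--L\"owner representation \cite[Section V.4]{Bha}, such a function equals a constant plus $\int_{[-1,1]}y(1-ty)^{-1}\,d\xi(t)$ for a finite positive measure $\xi$. So $|D\psi|$ has the form \eqref{q:pick}.

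Let $\mu_n$ be the distribution of $x_n$ under $m$, and define $\eta_n$ like $\eta$, with $\mu_n$ in place of $\mu$. The density of $\eta_n$ is a finite positive combination of functions $|D\psi|$ as above. It therefore has the form \eqref{q:pick} for some measure $\xi_n$, whose mass is at most $4$ because $(1-ty)^2\le4$. Along a subsequence $\xi_n$ converges weakly to some $\xi$, and then the densities converge locally uniformly on $(0,1)$. Since $\nu$ is mixing and $m\ll\nu$, we have $\eta_n(B)\to\eta(B)$ for all Borel sets $B$. This gives \eqref{q:pick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
In the one-sided model $Q$ is the identity and $O_{\{0\}}=\emptyset$. In the unimodal model all maps send both endpoints to $0$, so $\pi(1)=0$. In both cases \eqref{q:Psi} gives $\Psi=\Psi_a$, and $Q(a,a)=1$. So the formula follows from Theorem~\ref{t:asymp}. It remains to show that $\Psi$ is not constant in the lattice case.

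Put $v(x)=-\log|1-2x|$. Then $v\circ T_b=\ell_bv$ on $I_S$, and $u=v+\log2$ on $U_c$. Define
\[R(t)=\sum_{g\in\Sigma_G}p_g\int_{I_S}(r_gv-t)_+\,d\mu,\qquad\hat R(\zeta)=\int_0^\infty R(t)\,t^{\zeta-2}\,dt\qquad(1<\operatorname{Re}\zeta<\beta).\]
By \eqref{q:M} and Proposition~\ref{p:c}(i) we have $R(t)=\chi_aM_a(t)+o(t^{1-\beta})$. Suppose that $\Psi$ is constant. Then $t^{\beta-1}R(t)$ converges to some $L$. As $R$ is bounded, it follows that $\hat R(\zeta)=L/(\beta-\zeta)+o(1/(\beta-\operatorname{Re}\zeta))$ as $\operatorname{Re}\zeta\uparrow\beta$. In particular, for $\zeta_k=\beta+2\pi ik/\Delta$,
\begin{equation}\label{q:abel}
\lim_{\epsilon\downarrow0}\epsilon\,\hat R(\zeta_k-\epsilon)=0\qquad\text{for all integers }k\ne0.
\end{equation}

We now compute $\hat R$. Let $1<\operatorname{Re}\zeta<\beta$. Then $v^\zeta$ is $\mu$-integrable on $I_S$ by Proposition~\ref{p:c}(i), and by Fubini's Theorem
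\[\hat R(\zeta)=\frac{\sum_gp_gr_g^\zeta}{\zeta(\zeta-1)}\int_{I_S}v^\zeta\,d\mu.\]
Stationarity says that $\mu|_{I_S}=\eta|_{I_S}+\sum_bp_b(T_b)_*(\mu|_{I_S})$, so
\[\Big(1-\sum_{b\in\Sigma_B}p_b\ell_b^\zeta\Big)\int_{I_S}v^\zeta\,d\mu=\int_{I_S}v^\zeta\,d\eta.\]
Expand \eqref{q:pick} in powers of $y$, and in the unimodal model add the values at $y$ and $-y$. This gives a bounded real sequence $(c_n)$ such that
\[\int_{I_S}v^\zeta\,d\eta=\int_0^1(-\log y)^\zeta\sum_{n\ge1}nc_ny^{n-1}\,dy=\Gamma(\zeta+1)\sum_{n\ge1}c_nn^{-\zeta},\]
with absolute convergence for all $\operatorname{Re}\zeta>1$. Therefore
\[\hat R(\zeta)=\frac{\Gamma(\zeta+1)}{\zeta(\zeta-1)}\cdot\frac{\Theta(\zeta)}{1-\sum_bp_b\ell_b^\zeta},\qquad\text{where }\Theta(\zeta)=\sum_{g\in\Sigma_G}p_gr_g^\zeta\cdot\sum_{n\ge1}c_nn^{-\zeta}.\]
Note that $\Theta(\beta)>0$, because $\int_{I_S}v^\beta\,d\eta>0$.

Since $\log\ell_b\in\Delta\mathbb Z$, we have $1-\sum_bp_b\ell_b^{\zeta_k-\epsilon}\sim\kappa\epsilon$ as $\epsilon\downarrow0$, with $\kappa$ as in Theorem~\ref{t:renewal}. The Gamma function has no zeros, so \eqref{q:abel} forces $\Theta(\zeta_k)=0$ for all $k\ne0$. On the other hand, Dirichlet's theorem on simultaneous approximation gives integers $k_l\ge1$ such that $r^{2\pi ik_l/\Delta}\to1$ as $l\to\infty$, for every $r$ in the countable set $\mathbb N\cup\{r_g:g\in\Sigma_G\}$. The series in $\Theta$ converges absolutely on the line $\operatorname{Re}\zeta=\beta$, so $\Theta(\zeta_{k_l})\to\Theta(\beta)>0$. This is a contradiction.
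\end{proof}

\section{Further results and final remarks}\label{sec6}

For the one-sided model, \cite[Theorem 5.3]{KZ} gives a Central Limit Theorem for all H\"older observables when $\theta<\ell_{\max}^{-1}$. This condition implies $\sum_bp_b\ell_b^2<1$, and the latter is the exact threshold for linear growth of the variance.

\begin{cor}
Assume that $\theta<1$, and write $S_nh=\sum_{k=0}^{n-1}\tilde h\circ F^k$.
\begin{itemize}
\item[(i)] If $\sum_bp_b\ell_b^2<1$, then for each $h\in\mathcal H$ the sequence $n^{-1}\int(S_nh)^2\,d\nu$ converges, and $n^{-1/2}S_nh$ converges in distribution under $\nu$ to a centred, possibly degenerate, normal law.
\item[(ii)] If $\sum_bp_b\ell_b^2\ge1$, then $n^{-1}\int(S_nh)^2\,d\nu\to\infty$ for each $h\in\mathcal H$ that vanishes near $\SN\times\{0,1\}$ and has non-zero integral.
\end{itemize}
\end{cor}

\begin{proof}
In case (i) we have $\beta>2$, so the correlations are summable by Theorem~\ref{t:upper}, which gives the first claim. By \cite[Theorem 4]{Y99}, if $t_n=O(n^{-\gamma})$ for some $\gamma>1$, then the Central Limit Theorem holds for every function on the tower that is Lipschitz with respect to $\tau^{\sep}$. Lemma~\ref{l:trap} gives this with $\gamma=\beta-1$, and the lift of $h$ is such a function by \eqref{q:contract}. In case (ii) we have $\beta\le2$. By \eqref{q:sharp} the sequence $\Cor_n(h,h)$ is then eventually positive and not summable.
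\end{proof}

The one-sided maps with general $c$ in \cite[Section 5]{KZ} satisfy (A1)--(A3). Theorems~\ref{t:upper} and \ref{t:asymp} therefore apply to them without the additional inequalities between $c$, $r_g$ and $\ell_b$ that are imposed there.

\medskip
Some questions are not settled here. We have shown that $\Psi$ is non-constant in the lattice case only for the two models. For other maps satisfying (A1)--(A3) we know only that it is continuous, periodic and positive, which suffices for the exact order $n^{1-\beta}$. We have also not treated limit laws for $\beta\le2$, or mixing rates in the infinite measure case $\theta\ge1$. In the lattice case one should expect semistable limits for $\beta<2$, as for the intermittent maps with log-periodic return tails in \cite{CHT}.

\end{document}
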